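\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Real}{\mathrm{Re}\,}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf\large A Characterisation of All Quasi-Infinitely Divisible\\ Distributions with a Point Mass}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
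\end{center}

\vspace{5mm}
A probability distribution is quasi-infinitely divisible if its characteristic function has a L\'evy--Khintchine representation with a signed L\'evy measure. We show that a distribution on $\bR^d$ with a point mass is quasi-infinitely divisible if and only if it is invertible with respect to convolution, or equivalently, is a factor of a compound Poisson distribution. No assumption is made on the rest of the distribution. As a consequence, we read off from the characteristic triplet exactly when a quasi-infinitely divisible distribution is continuous, and we settle the factor problem for distributions with a point mass. We show that a characteristic function bounded away from zero does not guarantee quasi-infinite divisibility, and we determine how far absolute continuity can be relaxed in Berger's criterion. We also disprove the Cram\'er--Wold device for quasi-infinite divisibility. Finally, we give a criterion for arbitrary distributions on $\bR$ and describe the interior of the class in total variation.

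\section{Introduction}
By the L\'evy--Khintchine formula, the infinitely divisible distributions on $\bR^d$ are those with $\hat\mu=e^{\psi}$, where
\begin{align}\label{lk}
\psi(z)=i\ip{\gamma}{z}-\frac12\ip{z}{Az}+\int_{\bR^d}\left(e^{i\ip zx}-1-i\ip zx\one_{\{|x|\le1\}}\right)\nu(dx)
\end{align}
with $\gamma\in\bR^d$, a non-negative definite matrix $A$ and a L\'evy measure $\nu$. Allowing $\nu$ to be a difference of two L\'evy measures leads to the quasi-infinitely divisible distributions. Their systematic study was begun by Lindner, Pan and Sato \cite{LPS}, and a basic problem is to decide which distributions belong to this class.

Most of the known answers concern distributions on $\bR$ with a point mass. Cuppens \cite{Cup} showed that an atom of mass greater than $1/2$ is sufficient. A lattice distribution is quasi-infinitely divisible exactly when $\hat\mu$ has no zeroes \cite{LPS}, and Berger \cite{B} proved the same for $\mu=p\delta_{x_0}+(1-p)\mu_{ac}$ with $p>0$ and $\mu_{ac}$ absolutely continuous. The condition
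\begin{align}\label{sep}
\inf_{z}|\hat\mu(z)|>0
\end{align}
was then shown to be necessary and sufficient for discrete distributions by Alexeev and Khartov \cite{AK1,K1}, for a non-zero discrete plus an absolutely continuous part by Berger and Kutlu \cite{BK}, and by Khartov \cite{K4} when a sufficiently small continuous singular part is added. For a general distribution with a point mass, one necessary and one sufficient condition are known. Khartov \cite{K5} proved that \eqref{sep} is necessary, and left the general criterion as a problem. Invertibility with respect to convolution is sufficient, by a theorem of Taylor \cite{T} and its extension to $\bR^d$ by Berger and Lindner \cite{BL2}.

The aim of this paper is to close this gap. Our main result, Theorem \ref{main}, says that a distribution on $\bR^d$ with a point mass is quasi-infinitely divisible \emph{if and only if} it is invertible. The new implication is the necessity. Its proof starts from an identity for the second differences of $\psi$ that was also used by Khartov \cite{K5}. We read this identity as an equation between measures and apply to it all characters of the measure algebra, and not only the Fourier transform.

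Several consequences follow. Berger \cite{B} found that the continuity criterion proposed in \cite[Open Question 7.2]{LPS} is false, and we obtain the correct one. We answer \cite[Open Question 8.4]{LPS} on factors affirmatively for all distributions with a point mass. Condition \eqref{sep} turns out not to be sufficient: the characteristic function
\begin{align*}
\frac12+\frac12\prod_{k\ge1}\cos^2(z/3^k)
\end{align*}
is at least $1/2$, but its distribution is not quasi-infinitely divisible. This reflects the Wiener--Pitt phenomenon \cite{WP}. We identify the largest class of continuous distributions, stable under convolution with arbitrary distributions, that can replace the absolutely continuous ones in Berger's theorem. We also construct a distribution on $\bR^2$ that is not quasi-infinitely divisible although all its one-dimensional projections are compound Poisson. For discrete distributions this cannot happen \cite{AK2,BL1}.

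Section 2 fixes notation and states the results we use. Section 3 contains the key step and some lemmas on the measure algebra, and Section 4 contains the results described above. In Section 5 we drop the point mass and prove a criterion, less explicit than Theorem \ref{main}, for every distribution on $\bR$. Section 6 deals with topological properties.

\section{Notation and Preliminaries}
A distribution is a Borel probability measure. It is continuous if it has no point mass, and singular always means singular with respect to Lebesgue measure $\lambda$. We write $M$ for the Banach algebra of complex Borel measures on $\bR^d$, with convolution, total variation norm and unit $\delta_0$. We regard $L^1=L^1(\bR^d)$ as a closed ideal of $M$. For $\eta\in M$ we put $\hat\eta(z)=\int e^{i\ip zx}\eta(dx)$, $\tilde\eta(B)=\eta(-B)$ and $\exp(\eta)=\sum_{n\ge0}\eta^{*n}/n!$, where $\eta^{*0}=\delta_0$. The discrete, continuous and singular parts of $\eta$ are $\eta_d$, $\eta_c$ and $\eta_s$. The map $\eta\mapsto\eta_d$ is a unital homomorphism. The compound Poisson distributions are the measures $\CP(\eta)=\exp(\eta-\|\eta\|\delta_0)$ with $0\le\eta\in M$.

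Let $e_h(x)=e^{i\ip hx}$. The map $\eta\mapsto e_h\eta$ is an isometric automorphism of $M$ that preserves $L^1$, and $\widehat{e_h\eta}(z)=\hat\eta(z+h)$. By the Hahn--Banach theorem and the uniqueness of Fourier transforms, the functions $e_h$ span a dense subspace of $L^1(\rho)$ for every distribution $\rho$. If $\rho$ is continuous, then $\inf|\hat\rho|=0$, because the mean value of $|\hat\rho|^2$ is zero.

A \emph{character} of $M$ is a non-zero multiplicative linear functional $\chi$. It has norm one, and $\eta$ is invertible if and only if $\chi(\eta)\ne0$ for all $\chi$. Every character is either of the form $\eta\mapsto\hat\eta(z)$ or vanishes on $L^1$. The characters of the second kind are those of $M/L^1$, and we denote their set by $\Delta_0$. The norm of $\eta$ in $M/L^1$ is $\|\eta_s\|$, so its spectral radius there is
\begin{align}\label{radius}
r(\eta):=\lim_{n\to\infty}\|(\eta^{*n})_s\|^{1/n}=\max_{\chi\in\Delta_0}|\chi(\eta)|.
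\end{align}
The Riemann--Lebesgue lemma gives $\limsup_{|z|\to\infty}|\hat\eta(z)|\le r(\eta)$. See \cite{GM,R} for this background.

\begin{definition}
A \emph{quasi-L\'evy type measure} is a difference $\nu$ of two L\'evy measures, defined on the Borel sets bounded away from zero. A distribution $\mu$ is \emph{quasi-infinitely divisible} if $\hat\mu=e^\psi$ with $\psi$ as in \eqref{lk}, where $\gamma\in\bR^d$, $A$ is a real symmetric matrix and $\nu$ is a quasi-L\'evy type measure. The \emph{characteristic triplet} $(A,\gamma,\nu)$ is unique, see \cite{BKL,LPS}. For $d=1$ we write $a$ in place of $A$.
\end{definition}

On $\bR$ we put
\begin{align*}
\sigma(ds)=2e^{-s}\one_{(0,\infty)}(s)\,ds-\delta_0(ds),\qquad \omega(ds)=\frac{e^{-|s|}}{s}\,ds.
\end{align*}
Then $\sigma^{-1}=\tilde\sigma$ and
\begin{align}\label{sigma}
\hat\sigma(z)=\frac{1+iz}{1-iz}=e^{2i\arctan z}=\exp\left(\int_\bR(e^{izs}-1)\,\omega(ds)\right).
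\end{align}
For a unit vector $u\in\bR^d$, let $\sigma_u$ and $\omega_u$ be the images of $\sigma$ and $\omega$ under $s\mapsto su$. We use the following theorem. It is due to Taylor \cite{T} for $d=1$ and to Berger and Lindner \cite[Theorem 2.1, Corollary 2.2]{BL2} in general.

\begin{theorem}\label{taylor}
Every invertible $\kappa\in M$ can be written as
\begin{align}\label{fact}
\kappa=\delta_\gamma*\sigma_{u_1}^{*m_1}*\dots*\sigma_{u_k}^{*m_k}*\exp(\eta)
\end{align}
with $\gamma\in\bR^d$, $k\in\bN_0$, unit vectors $u_j$, integers $m_j$ and $\eta\in M$. If $\kappa$ is a distribution, then $\eta$ can be chosen real.
\end{theorem}

Since $\sigma_{-u}=\sigma_u^{-1}$, we may take the $u_j$ pairwise non-parallel.

\section{Characters of the measure algebra}
For a function $F$ on $\bR^d$ put $D_hF(z)=F(z+h)+F(z-h)-2F(z)$, and let $c_h(x)=2(\cos\ip hx-1)$. If $\psi$ is given by \eqref{lk}, then
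\begin{align}\label{diff}
D_h\psi=\hat\zeta_h,\qquad\text{where}\quad\zeta_h=-\ip h{Ah}\,\delta_0+c_h\nu.
\end{align}
Here $\zeta_h\in M$, because $|c_h(x)|\le C_h(1\wedge|x|^2)$. The next theorem is the key step of the paper.

\begin{theorem}\label{key}
Let $\mu$ be quasi-infinitely divisible and let $\chi$ be a character of $M$ with $\chi(\mu)=0$. Then $\chi(\eta)=0$ for every $\eta\in M$ with $\eta\ll\mu$. In particular, if $\mu$ has a point mass, then $\mu$ is invertible.
\end{theorem}
\begin{proof}
Evaluating \eqref{diff} at $z+h$ and exponentiating gives
\begin{align*}
\hat\mu(z+h)^2=\hat\mu(z)\,\hat\mu(z+2h)\exp\big(-\hat\zeta_h(z+h)\big).
\end{align*}
By the uniqueness of Fourier transforms,
\begin{align*}
(e_h\mu)*(e_h\mu)=\mu*(e_{2h}\mu)*\exp(-e_h\zeta_h).
\end{align*}
Applying $\chi$ shows that $\chi(e_h\mu)^2=0$ for every $h\in\bR^d$. So the bounded linear functional $g\mapsto\chi(g\mu)$ on $L^1(\mu)$ vanishes on all $e_h$, and hence identically. This is the first claim.

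If $\mu(\{x_0\})>0$, then $\delta_{x_0}\ll\mu$. As $\chi(\delta_{x_0})\chi(\delta_{-x_0})=1$ for every character, no character can vanish at $\mu$.
\end{proof}

The following three lemmas are standard in harmonic analysis, compare \cite{GM,R,W}. We include their short proofs.

\begin{lemma}\label{division}
Let $\alpha,\beta\in M$ satisfy $\|\beta*f\|_1\le C\|\alpha*f\|_1$ for all $f\in L^1$. Then $|\hat\beta|\le C|\hat\alpha|$. If $\hat\alpha$ has no zeroes, then $\beta=\kappa*\alpha$ for some $\kappa\in M$.
\end{lemma}
\begin{proof}
Let $g$ be the standard normal density and $f_n(x)=e_{-z}(x)n^{-d}g(x/n)$. Then $\|f_n\|_1=1$, and for $\eta\in M$,
\begin{align*}
\|\eta*f_n-\hat\eta(z)f_n\|_1\le\int\|g(\cdot-y/n)-g\|_1\,|\eta|(dy)\longrightarrow0.
\end{align*}
This gives $|\hat\beta(z)|\le C|\hat\alpha(z)|$. If $\hat\alpha$ has no zeroes, then the translates of $\alpha*g$ span a dense subspace of $L^1$, by Wiener's Tauberian theorem. So $\alpha*f\mapsto\beta*f$ extends to a bounded operator on $L^1$ that commutes with translations. By Wendel's theorem \cite[Section 3.8]{R}, such an operator is convolution with some $\kappa\in M$.
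\end{proof}

\begin{lemma}\label{circle}
Let $b$ be an element of a unital complex Banach algebra such that $\|\sum a_nb^n\|=\sum|a_n|\,\|b^n\|$ for all finite sums over $n\ge0$. Then the spectrum of $b$ contains every complex number whose modulus is the spectral radius of $b$.
\end{lemma}
\begin{proof}
Let $B$ be the closed unital subalgebra generated by $b$. For $|w|=1$, the map $b\mapsto wb$ extends to an isometric automorphism of $B$. So the spectrum of $b$ in $B$ is rotation invariant, and its boundary contains the circle in question. This boundary is contained in the spectrum of $b$ in the whole algebra.
\end{proof}

We say that a distribution $\rho$ has \emph{independent powers} if the measures $\rho^{*n}$, $n\in\bN_0$, are mutually singular.

\begin{lemma}\label{powers}
Let $\rho$ be a distribution. Suppose there are $z_j\in\bR^d$ and $c\in\bC$ with $0<|c|<1$ such that $\hat\rho(z+z_j)\to c\hat\rho(z)$ for every $z$. Then $\rho$ has independent powers.
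\end{lemma}
\begin{proof}
We have $\int ge_{z_j}\,d\rho^{*n}\to c^n\int g\,d\rho^{*n}$ for $g=e_z$, and hence for all $g\in L^1(\rho^{*n})$. If $0\le\eta\le\rho^{*m}$ and $\eta\le\rho^{*n}$, then $\hat\eta(z_j)$ converges both to $c^m\|\eta\|$ and to $c^n\|\eta\|$. For $m\ne n$ this forces $\eta=0$.
\end{proof}

\section{Distributions with a point mass}
\subsection{The characterisation}
We can now prove the main result.

\begin{theorem}\label{main}
For a distribution $\mu$ on $\bR^d$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\mu$ is quasi-infinitely divisible and has a point mass.
\item[(ii)] $\mu$ is invertible in $M$.
\item[(iii)] There is $c>0$ such that $\|\mu*f\|_1\ge c\|f\|_1$ for all $f\in L^1$.
\item[(iv)] There is a distribution $\mu'$ such that $\mu*\mu'$ is compound Poisson.
\item[(v)] There are $\gamma_0\in\bR^d$, a finite signed measure $\nu_0$, finitely many pairwise non-parallel unit vectors $u_j$ and even integers $m_j$ such that
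\begin{align}\label{rep}
\hat\mu(z)=\exp\left(i\ip{\gamma_0}z+\int_{\bR^d}\big(e^{i\ip zx}-1\big)\Big(\nu_0+\sum_jm_j\omega_{u_j}\Big)(dx)\right).
\end{align}
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{key} shows that (i) implies (ii). If (ii) holds, then so does (iii) with $c=1/\|\mu^{-1}\|$. The converse is Lemma \ref{division} with $\alpha=\mu$ and $\beta=\delta_0$.

Assume (ii) and write $\mu$ in the form \eqref{fact} with $\eta$ real. Comparing total masses gives $\eta(\bR^d)=0$, so \eqref{sigma} yields \eqref{rep} with $\nu_0=\eta$. It remains to see that the $m_j$ are even. For a subspace $L\subset\bR^d$ and $\kappa\in M$, let $\pi_L(\kappa)$ be the total mass of the discrete part of the image of $\kappa$ in $\bR^d/L$. Then $\pi_L$ is a character with $\pi_L(\mu)\ge0$, $\pi_L(\delta_\gamma)=1$ and $\pi_L(\exp\eta)>0$. Moreover, $\pi_L(\sigma_u)$ equals $1$ if $u\in L$ and $-1$ otherwise. Hence $\sum_{j:\,u_j\notin L}m_j$ is even. Taking $L=\{0\}$ and $L=\bR u_j$ shows that $m_j$ is even. So (v) holds.

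Assume (v). Let $\nu_0+\tilde\nu_0=\eta^+-\eta^-$ be the Jordan decomposition. Since $|\hat\sigma|=1$, we get
\begin{align*}
\mu*\tilde\mu*\CP(\eta^-)=\CP(\eta^+),
\end{align*}
which gives (iv). Compound Poisson distributions are invertible, and so are their factors. Thus (iv) implies (ii).

Finally, (v) shows that $\mu$ is quasi-infinitely divisible, and (ii) gives $\mu_d*(\mu^{-1})_d=\delta_0$, so that $\mu_d\neq0$. Hence these equivalent conditions imply (i).
\end{proof}

\begin{remark}\label{even}
By Plancherel's theorem, \eqref{sep} is condition (iii) with the $L^2$-norm in place of the $L^1$-norm.

All choices of $u_j$ and of even $m_j$ occur in (v). Indeed, Berger \cite{B} showed that $\frac1{1000}\delta_0+\frac{999}{1000}N(1,1)$ has a representation \eqref{rep} with quasi-L\'evy measure $\nu_0+2\omega$. It suffices to convolve images of this distribution under the maps $s\mapsto\pm su_j$.
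\end{remark}

An infinitely divisible distribution on $\bR$ has a point mass exactly when $a=0$ and $\nu$ is finite. The equivalence of (i) and (v), together with the uniqueness of the triplet, gives the analogue for signed L\'evy measures. We state it for $d=1$.

\begin{corollary}\label{cont}
A quasi-infinitely divisible distribution on $\bR$ with triplet $(a,\gamma,\nu)$ has a point mass if and only if $a=0$ and, for some even integer $m$,
\begin{align*}
\nu(dx)-m\,\frac{e^{-|x|}}{x}\,dx
\end{align*}
has finite total variation.
\end{corollary}

So the exception discovered in \cite{B} is the only one. If $\nu$ is symmetric, or singular, or concentrated on one of the two half-axes, then necessarily $m=0$. In these cases $\mu$ is continuous if and only if $a\ne0$ or $|\nu|(\bR)=\infty$.

The next corollary was known for the special classes treated in \cite{B,BK,K4,LPS}.

\begin{corollary}\label{factor}
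Let $\mu=\mu_1*\mu_2$ be a factorisation into distributions, and let $\mu$ have a point mass. Then $\mu$ is quasi-infinitely divisible if and only if $\mu_1$ and $\mu_2$ are. In particular, a distribution $\mu$ with a point mass is quasi-infinitely divisible if and only if $\mu*\tilde\mu$ is.
\end{corollary}
\begin{proof}
The class is closed under convolution and reflection, and factors of an invertible measure are invertible. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Continuous singular parts}
In this subsection $d=1$. We ask when quasi-infinite divisibility can be decided from the zeroes of $\hat\mu$. Recall the quantity $r$ from \eqref{radius}.

\begin{proposition}\label{suff}
Let $\mu$ be a distribution with $r(\mu_c)<\inf_z|\hat\mu_d(z)|$. Then $\mu$ is quasi-infinitely divisible if and only if $\hat\mu$ has no zeroes.
\end{proposition}
\begin{proof}
The necessity is clear. Let $\chi\in\Delta_0$. The map $x\mapsto\chi(\delta_x)$ is a homomorphism from $\bR$ to the unit circle. By Kronecker's theorem it can be approximated on any finite set by some $e_z$. Hence
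\begin{align*}
|\chi(\mu_d)|\ge\inf_z|\hat\mu_d(z)|>r(\mu_c)\ge|\chi(\mu_c)|,
\end{align*}
so $\chi(\mu)\ne0$. If $\hat\mu$ has no zeroes, the remaining characters do not vanish at $\mu$ either, and Theorem \ref{main} applies.
\end{proof}

Since $r(\mu_c)\le\|(\mu_c)_s\|$, this contains the sufficient conditions of \cite{B,BK,K4}. It uses only the known direction of Theorem \ref{main}. The new direction shows that for independent powers the inequality in Proposition \ref{suff} is also necessary. The description of the spectrum in the proof is classical, see \cite{BBM}.

\begin{theorem}\label{indep}
Let $\mu=p\delta_0+q\rho+f\lambda$ be a distribution, where $p,q>0$, $0\le f\in L^1$, and $\rho$ is a continuous distribution with independent powers. Then $\mu$ is quasi-infinitely divisible if and only if $\hat\mu$ has no zeroes and $p>q$.
\end{theorem}
\begin{proof}
Since $r(\mu_c)\le q$, Proposition \ref{suff} covers the case $p>q$. We show that the compact set $S=\{\chi(\rho):\chi\in\Delta_0\}$ is the closed unit disc. For $p\le q$ there is then $\chi\in\Delta_0$ with $\chi(\mu)=p+q\chi(\rho)=0$, so $\mu$ is not quasi-infinitely divisible by Theorem \ref{main}.

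Let $|w|=1$, $w\ne1$. By Lemma \ref{circle} there is a character with $\chi(\rho)=w$. As $\rho$ is continuous, $|\hat\rho(z)|<1$ for $z\ne0$, and so $\chi\in\Delta_0$. Write $\chi(g\rho)=\int g\varphi\,d\rho$ for $g\in L^1(\rho)$, where $|\varphi|\le1$. Since $\int\varphi\,d\rho=w$, we have $\varphi=w$ $\rho$-almost everywhere. The character $\eta\mapsto\chi(e_h\eta)$ therefore takes the value $w\hat\rho(h)$ at $\rho$, and it belongs to $\Delta_0$. Since $|\hat\rho|$ takes every value in $(0,1]$ and $S$ is closed, the claim follows.
\end{proof}

\begin{example}\label{cantor}
Let $\rho_C$ be the Cantor distribution, $\hat\rho_C(z)=\prod_{k\ge1}\frac12(1+e^{2iz/3^k})$. For $z_j=2\pi3^j$,
\begin{align*}
\hat\rho_C(z+z_j)=\hat\rho_C(2\pi+3^{-j}z)\prod_{k\le j}\frac{1+e^{2iz/3^k}}2\longrightarrow\hat\rho_C(2\pi)\hat\rho_C(z),
\end{align*}
and $0<|\hat\rho_C(2\pi)|<1$. Along a subsequence for which $e^{iz_jb}$ converges, Lemma \ref{powers} applies to $\rho_C*\delta_b$, for any $b\in\bR$. Hence, for every $x_0$, a distribution $p\delta_{x_0}+q\rho_C+f\lambda$ with $p>0$ is quasi-infinitely divisible if and only if its characteristic function has no zeroes and $p>q$.

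The distribution $\rho=(\rho_C*\delta_{-1/2})^{*2}$ also has independent powers. For $\mu=p\delta_0+(1-p)\rho$ with $0<p<1$ we have
\begin{align*}
\hat\mu(z)=p+(1-p)\prod_{k\ge1}\cos^2(z/3^k)\ge p,
\end{align*}
but $\mu$ is quasi-infinitely divisible only if $p>1/2$. So \eqref{sep} is not sufficient, and the constant $1/2$ in Cuppens' theorem is sharp even under \eqref{sep}.
\end{example}

The absolutely continuous distributions form a class that is stable under convolution with arbitrary distributions. The next theorem shows that $\{\rho:r(\rho)=0\}$ is the largest class of continuous distributions with this stability for which Berger's criterion holds.

\begin{theorem}\label{range}
For a continuous distribution $\rho$ on $\bR$ the following are equivalent.
\begin{enumerate}
\item[(i)] $r(\rho)=0$.
\item[(ii)] For every distribution $\tau$ and every $p\in(0,1)$, the distribution $\mu=p\delta_0+(1-p)\rho*\tau$ is quasi-infinitely divisible if and only if $\hat\mu$ has no zeroes.
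\end{enumerate}
If $r(\rho)>0$, then $\tau$ and $p$ can be chosen so that $\Real\hat\mu\ge p/2$ and $\mu$ is not quasi-infinitely divisible.
\end{theorem}

The proof needs a lemma, which is in the spirit of Williamson's construction of measures with independent powers \cite{W}.

\begin{lemma}\label{baire}
For every singular distribution $\vartheta$ on $\bR$ there is a symmetric distribution $\tau$ such that the measures $\vartheta*\tau^{*n}$, $n\in\bN_0$, are singular and mutually singular.
\end{lemma}
\begin{proof}
The set $\mathcal S$ of symmetric distributions is complete in the Prokhorov metric. For $0\le m<n$ and $\varepsilon>0$ let
\begin{align*}
U=\{\tau\in\mathcal S:\|\vartheta*\tau^{*m}-\vartheta*\tau^{*n}\|>2-\varepsilon\}.
\end{align*}
This set is open, since convolution is continuous and the norm is lower semicontinuous under weak convergence.

To see that $U$ is dense, it suffices to approximate a finitely supported $\tau\in\mathcal S$. The measure $\vartheta'=\vartheta*(\tau^{*m}+\tau^{*n})$ is then carried by a Borel set $E$ with $\lambda(E)=0$. By Fubini's theorem $\int\vartheta'(E+y)\,dy=0$, so $\vartheta'\perp\vartheta'*\delta_y$ for almost every $y$. For each $N$ we can therefore choose $x\in(0,1/N)^N$ such that the measures $\vartheta'*\delta_{\ip kx}$, $k\in\bZ^N$, are mutually singular. Put
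\begin{align*}
\alpha_N=\frac1{2N}\sum_{j=1}^N(\delta_{x_j}+\delta_{-x_j}).
\end{align*}
Let $l\in\{m,n\}$. In $l$ independent draws from $\alpha_N$, no index $j$ is repeated with probability at least $1-n^2/N$. In that case the sum of the draws is $\ip kx$ with $\sum_j|k_j|=l$. So, apart from a part of mass at most $n^2/N$, the distribution $\vartheta*(\tau*\alpha_N)^{*l}$ is absolutely continuous with respect to the sum of the measures $\vartheta'*\delta_{\ip kx}$ with $\sum_j|k_j|=l$. It follows that
\begin{align*}
\|\vartheta*(\tau*\alpha_N)^{*m}-\vartheta*(\tau*\alpha_N)^{*n}\|\ge2-4n^2/N.
\end{align*}
Since $\tau*\alpha_N\to\tau$ weakly, $U$ is dense. Baire's theorem now gives $\tau\in\mathcal S$ for which the measures $\vartheta*\tau^{*n}$ are mutually singular.

Suppose that $\vartheta*\tau^{*n}$ is not singular. Then it dominates $g\lambda$ for some bounded $g\ge0$ with $\int g\,d\lambda>0$, and $\vartheta*\tau^{*(n+2)}$ dominates $(g*\tau*\tau)\lambda$. Mutual singularity and the symmetry of $\tau$ give
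\begin{align*}
0=\int g\cdot(g*\tau*\tau)\,d\lambda=\|g*\tau\|_2^2,
\end{align*}
which contradicts $\int g*\tau\,d\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
If $r(\rho)=0$, then $r(\rho*\tau)=0$ by \eqref{radius}, and (ii) follows from Proposition \ref{suff}. It remains to prove the last assertion, so let $r(\rho)>0$.

{\it a)} We find a distribution $\tau_1$ such that $\rho_1=\rho*\tau_1$ satisfies
\begin{align}\label{rho1}
r_1:=r(\rho_1)>0\qquad\text{and}\qquad\Real\hat\rho_1\ge-r_1/2.
\end{align}
If $\hat\rho$ does not tend to zero at infinity, take $\tau_1=\tilde\rho$. Then $\hat\rho_1\ge0$ and $r_1\ge\limsup_{|z|\to\infty}|\hat\rho(z)|^2>0$.

Otherwise choose $0<\varepsilon<T$ such that $\Real\hat\rho(z)\ge0$ for $|z|\le\varepsilon$ and $|\hat\rho(z)|\le r(\rho)/2$ for $|z|\ge T$. Let $\hat\tau_1(z)=\cos^{2N}(z/T)$, with $N$ so large that $\hat\tau_1(z)\le r(\rho)/2$ for $\varepsilon\le|z|\le T$. As $\tau_1$ is discrete, $(\rho_1^{*n})_s=(\rho^{*n})_s*\tau_1^{*n}$. Hence $r_1=r(\rho)$, and \eqref{rho1} holds.

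{\it b)} Apply Lemma \ref{baire} to the normalisation of $\sum_{n\ge0}2^{-n}(\rho_1^{*n})_s$, and call the resulting distribution $\tau_2$. Put $\beta=\rho_1*\tau_2^{*2}$. The measures $(\rho_1^{*n})_s*\tau_2^{*2n}$, $n\in\bN_0$, are singular and mutually singular. In particular they are the singular parts of the powers $\beta^{*n}$. Hence $r(\beta)=r_1$, and the class of $\beta$ in $M/L^1$ satisfies the hypothesis of Lemma \ref{circle}. So $r_1\delta_0+\beta$ is not invertible in $M/L^1$, and hence not in $M$.

With $p=r_1/(1+r_1)$ and $\tau=\tau_1*\tau_2^{*2}$ we have $\mu=(r_1\delta_0+\beta)/(1+r_1)$. By Theorem \ref{main}, $\mu$ is not quasi-infinitely divisible. Since $0\le\hat\tau_2^2\le1$, \eqref{rho1} gives $\Real\hat\mu\ge p/2$.
\end{proof}

\subsection{The Cram\'er--Wold device}
A discrete distribution on $\bR^d$ is infinitely divisible, or quasi-infinitely divisible, as soon as all its one-dimensional projections are \cite{AK2,BL1}. Both statements fail for general distributions with a point mass.

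\begin{theorem}\label{cw}
For every $d\ge2$ there is a symmetric distribution on $\bR^d$ with a point mass that is not quasi-infinitely divisible, although all its one-dimensional projections are compound Poisson.
\end{theorem}
\begin{proof}
It suffices to treat $d=2$ and to embed $\bR^2$ in $\bR^d$. We use a Riesz product whose frequencies point in different directions.

{\it a)} Let $v_k=(3^k,R_k)$, with $R_k>0$ to be chosen. Put $F_0=\{0\}$,
\begin{align*}
F_n=\Big\{\sum_{k=1}^n\epsilon_kv_k:\epsilon_k\in\{-1,0,1\}\Big\},\qquad F=\bigcup_nF_n,
\end{align*}
and let $\ell(\xi)$ be the number of non-zero $\epsilon_k$ in $\xi\in F$. The first coordinates of these sums are distinct multiples of $3$, and
\begin{align}\label{top}
3^n/2<\xi_1<3^{n+1}/2\qquad\text{for }\xi\in v_n+F_{n-1}.
\end{align}
So the squares $Q_\xi=\xi+[-1,1]^2$, $\xi\in F$, are disjoint and locally finite.

Suppose $R_1,\dots,R_{n-1}$ are chosen, and let $\xi\in v_n+F_{n-1}$. For large $R_n$, the set $I_\xi=\{x_1/x_2:x\in Q_\xi\}$ is a compact interval in $(0,\infty)$. As $R_n\to\infty$, the endpoints of $R_nI_\xi$ tend to $\xi_1-1$ and $\xi_1+1$. We can therefore choose $R_n$ so that these intervals $I_\xi$ are disjoint from each other and from those of the earlier steps. Then every line through the origin meets, apart from $Q_0$, at most one pair of squares $Q_\xi,Q_{-\xi}$.

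{\it b)} Let $\phi$ be a probability density such that $\hat\phi\ge0$ is smooth and supported in $(-1,1)^2$. One can take for $\hat\phi$ the normalised convolution square of an even, non-negative, smooth function with small support. The non-negative function $\phi(x)\prod_{k\le n}(1+\cos\ip{v_k}x)$ has Fourier transform $\sum_{\xi\in F_n}2^{-\ell(\xi)}\hat\phi(z-\xi)$, which equals $1$ at $z=0$. By L\'evy's continuity theorem there is a symmetric distribution $\rho$ with
\begin{align*}
\hat\rho(z)=\sum_{\xi\in F}2^{-\ell(\xi)}\hat\phi(z-\xi)\ge0.
\end{align*}
Fix $z$. By \eqref{top}, for large $n$ only points $\xi\in v_n+F_{n-1}$ contribute to $\hat\rho(z+v_n)$, and so $\hat\rho(z+v_n)\to\frac12\hat\rho(z)$. By Lemmas \ref{powers} and \ref{circle}, the distribution $\mu_0=\frac12(\delta_0+\rho)$ is not invertible.

{\it c)} For a unit vector $u$ put $L_u(t)=\log(1+\hat\rho(tu))$. This function is real, even and smooth, and its derivatives of order at most two are bounded uniformly in $u$. By {\it a)}, it vanishes outside three intervals of length at most $2\sqrt2$. Thus $\|L_u\|_1+\|L_u''\|_1$ is bounded in $u$. By Fourier inversion, $L_u=\hat g_u$ for a real function $g_u$ with $|g_u(x)|\le K/(1+x^2)$, where $K$ does not depend on $u$. As $L_u(0)=\log2$,
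\begin{align*}
\hat\mu_0(tu)=\exp\left(\int_\bR(e^{itx}-1)g_u(x)\,dx\right).
\end{align*}
Let $\kappa$ be the Cauchy distribution on $\bR^2$ with $\hat\kappa(z)=e^{-|z|}$, and put $\mu=\mu_0*\CP(\pi K\kappa)$. The projection of $\mu$ in direction $u$ is compound Poisson, with L\'evy density $g_u(x)+K/(1+x^2)\ge0$. But $\mu$ has a point mass at $0$ and the non-invertible factor $\mu_0$. By Theorem \ref{main} it is not quasi-infinitely divisible.
\end{proof}

\section{Distributions without a point mass}
A continuous distribution is never invertible. Nevertheless, condition (iii) of Theorem \ref{main} has a counterpart for every distribution on $\bR$. General criteria of a different form are given by Khartov \cite{K2}. If $\hat\mu$ has no zeroes, $\log\hat\mu$ denotes its continuous logarithm with value $0$ at $0$.

\begin{theorem}\label{general}
For a distribution $\mu$ on $\bR$ the following are equivalent.
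\begin{enumerate}
\item[(i)] For every $h\in\bR$ there is $C_h>0$ such that, for all $f\in L^1$,
\begin{align*}
C_h^{-1}\|\mu*\mu*f\|_1\le\|(e_h\mu)*(e_{-h}\mu)*f\|_1\le C_h\|\mu*\mu*f\|_1.
\end{align*}
\item[(ii)] $\hat\mu(z)=\exp(icz^3+\psi(z))$, where $c\in\bR$ and $\psi$ is of the form \eqref{lk} with $a,\gamma\in\bR$ and a quasi-L\'evy type measure $\nu$.
\end{enumerate}
Consequently, $\mu$ is quasi-infinitely divisible if and only if {\rm(i)} holds and $\log\hat\mu(z)=o(|z|^3)$ as $|z|\to\infty$. A symmetric $\mu$ is quasi-infinitely divisible if and only if {\rm(i)} holds.
\end{theorem}
\begin{proof}
If (ii) holds, then \eqref{diff} gives
\begin{align*}
(e_h\mu)*(e_{-h}\mu)=\mu*\mu*\delta_{6ch^2}*\exp(\zeta_h),
\end{align*}
and (i) follows since the last two factors are invertible. The final two assertions follow from the equivalence, because $\psi(z)=O(1+z^2)$, and $\log\hat\mu$ is real for symmetric $\mu$. It remains to deduce (ii) from (i).

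{\it a)} The first part of Lemma \ref{division}, at $z=0$, gives $|\hat\mu(h)\hat\mu(-h)|\ge C_h^{-1}$. So $\hat\mu$ has no zeroes. Put $\Psi=\log\hat\mu$. The second part of the lemma, applied in both directions, shows that $\exp(D_h\Psi)$ is the Fourier transform of an invertible measure. By Theorem \ref{taylor} and \eqref{sigma},
\begin{align}\label{Dh}
D_h\Psi(z)=i\gamma_hz+m_h\int_\bR(e^{izx}-1)\,\omega(dx)+\hat\zeta_h(z)
\end{align}
for some $\gamma_h\in\bR$, $m_h\in\bZ$ and $\zeta_h\in M$. Here a constant in $2\pi i\bZ$ has been absorbed into $\zeta_h(\{0\})$. Every other term in \eqref{Dh} satisfies $G(-z)=\overline{G(z)}$, so $\hat\zeta_h$ does too, and $\zeta_h$ is real.

{\it b)} From $D_kD_h\Psi=D_hD_k\Psi$ we obtain the identity of finite measures
\begin{align}\label{comm}
c_k(m_h\omega+\zeta_h)=c_h(m_k\omega+\zeta_k),\qquad h,k\in\bR.
\end{align}
Take $k=1$ and divide by $c_1$ on $\{0<|x|<1\}$. Since $c_h(x)/c_1(x)=h^2+O(x^2)$, the measure $(m_h-h^2m_1)\omega$ has finite total variation on this set. Hence $m_h=h^2m_1$ for all $h$. As all $m_h$ are integers, they all vanish.

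{\it c)} The function $c_1+c_{\sqrt2}$ has no zero in $\bR\setminus\{0\}$. So
\begin{align*}
\nu=(c_1+c_{\sqrt2})^{-1}(\zeta_1+\zeta_{\sqrt2})
\end{align*}
is a real Radon measure on $\bR\setminus\{0\}$. By \eqref{comm}, $c_h\nu=\zeta_h$ on $\bR\setminus\{0\}$. Thus the measurable function $h\mapsto\int|c_h|\,d|\nu|$ is finite everywhere, and hence bounded on some Borel set $E\subset[1,2]$ with $\lambda(E)>0$. By Tonelli's theorem, $g(x)=\int_E|c_h(x)|\,dh$ is $|\nu|$-integrable. The function $g$ is continuous, positive for $x\neq0$, at least a positive multiple of $x^2$ near $0$, and tends to $2\lambda(E)$ at infinity. Therefore $\int(1\wedge x^2)\,|\nu|(dx)<\infty$.

{\it d)} Let $\psi_0$ be the integral term of \eqref{lk} for this $\nu$, and put $P=\Psi-\psi_0$. By \eqref{diff} and \eqref{Dh}, $D_hP(z)=i\gamma_hz+\zeta_h(\{0\})$ is affine in $z$. As $h^{-2}D_hP\to P''$ in the sense of Schwartz distributions for $h\to0$, we get $P''''=0$. So the continuous function $P$ is a polynomial of degree at most three. Since $P(0)=0$ and $P(-z)=\overline{P(z)}$, it equals $i\gamma z-az^2/2+icz^3$ with real $\gamma,a,c$.
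\end{proof}

\begin{example}
The cubic term does occur. The function $G(z)=e^{-|z|}(e^{icz^3}-1)$ is twice continuously differentiable, and $\|G\|_1+\|G''\|_1=O(|c|)$ as $c\to0$. Its inverse Fourier transform is real and bounded by $O(|c|)/(1+x^2)$. Adding the Cauchy density shows that $e^{-|z|+icz^3}$ is a characteristic function for small $c\ne0$. Its distribution $\mu$ is not quasi-infinitely divisible, while $\mu*\tilde\mu$ is a Cauchy distribution. So the point mass cannot be omitted in Corollary \ref{factor}. The factor problem without a point mass was answered earlier by Khartov \cite{K3}.
\end{example}

\section{Topological Properties}
In the Prokhorov metric, the quasi-infinitely divisible distributions on $\bR$ form a path-connected set with empty interior \cite{B}. In total variation, where questions of denseness were studied in \cite{K6}, the picture is different.

\begin{proposition}
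Equip the set of distributions on $\bR$ with the total variation metric. The interior of the set of quasi-infinitely divisible distributions consists exactly of its elements with a point mass. The connected components of this interior are path-connected. They are indexed by the pairs $(\gamma_0,m)\in\bR\times2\bZ$, where $\gamma_0$ and $\nu_0+m\omega$ are as in \eqref{rep}.
\end{proposition}
\begin{proof}
The invertible elements of $M$ form an open set. By Theorem \ref{main}, every quasi-infinitely divisible distribution with a point mass is therefore an interior point. If $\mu$ is continuous, there is $z\ne0$ for which $\varepsilon=|\hat\mu(z)|$ is arbitrarily small. Choose $x$ with $\varepsilon e^{izx}=-\hat\mu(z)$. Then $(\mu+\varepsilon\delta_x)/(1+\varepsilon)$ is within $2\varepsilon$ of $\mu$, and its characteristic function vanishes at $z$. So $\mu$ is not an interior point.

The pair $(\gamma_0,m)$ is well defined by the uniqueness of the triplet. By Remark \ref{even} and translation, every pair occurs. Two invertible distributions $\mu,\mu'$ have the same pair if and only if $\mu'=\mu*\exp(\eta)$ for some real $\eta\in M$, which necessarily has total mass zero. By the logarithmic series this holds when $\|\mu'*\mu^{-1}-\delta_0\|<1$, so the pair is locally constant. Finally, if $\mu'=\mu*\exp(\eta)$ with Jordan decomposition $\eta=\eta^+-\eta^-$, then
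\begin{align*}
\mu*\CP(\eta^+)=\mu'*\CP(\eta^-).
\end{align*}
The paths $t\mapsto\mu*\CP(t\eta^+)$ and $t\mapsto\mu'*\CP(t\eta^-)$, $t\in[0,1]$, are norm continuous and consist of invertible distributions. Together they join $\mu$ to $\mu'$.
\end{proof}

\end{document}
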